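\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\mast}{\operatorname{mast}}
\newcommand{\rows}{\operatorname{rows}}
\newcommand{\defproblem}[3]{\par\vspace{2mm}\noindent\fbox{\begin{minipage}{0.96\textwidth}#1\\{\bf Input:} #2\\{\bf Output:} #3\end{minipage}}\par\vspace{2mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}

\begin{document}

\title{Maximum Agreement Subtrees in $\cO(n\sqrt{\log n})$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Maximum Agreement Subtree (MAST) problem, a standard way of comparing evolutionary trees. Given two rooted binary trees whose leaves are labelled bijectively with $1,\ldots,n$, the task is to find a largest set of labels on which they induce the same tree.

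The best known running time has been $\cO(n\log n)$ for thirty years [Cole, Hariharan; SODA 1996], [Cole, Farach-Colton, Hariharan, Przytycka, Thorup; SIAM J.~Comput.~2000]. We show that this is not optimal on the word RAM, by giving a deterministic $\cO(n\sqrt{\log n})$-time algorithm. The same bound follows for the maximum agreement supertree of two rooted binary trees.

We build on the idea behind the optimal data structure for heaviest induced ancestors [Charalampopoulos, Dudek, Gawrychowski, Pokorski; CPM 2023]: replace a tree decomposition of logarithmic depth by a shallower one, and spend constant time per layer. The obstacle in our setting is that a layer hides many levels of a dynamic program over $\Theta(\log n)$-bit numbers. We show that every such number is close to the largest of three reference values, and that the dynamic program can be run on short offsets without knowing which of the three is the largest.
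\end{abstract}

\section{Introduction}

The evolutionary history of a set of species is usually modelled by a rooted tree with one leaf per species. Such trees are inferred from data, and different genes or different inference methods tend to give different trees. Moreover, a handful of misplaced species can alter almost every subtree. It is therefore natural to ask how few species have to be set aside before two trees coincide. This question goes back to Finden and Gordon~\cite{FG85} and is formalized below.

The trees that we compare are rooted and unordered, and each of their internal nodes has exactly two children. No label occurs on two leaves of the same tree. For a set $X$ of labels of a tree $T$, the \emph{induced tree} $T|X$ consists of the leaves with labels in $X$ and their lowest common ancestors, with the ancestor relation inherited from $T$.

\begin{definition}
A set $X$ of labels that occur in both $T$ and $T'$ is an \emph{agreement set} of $T$ and $T'$ if there is a label-preserving isomorphism between $T|X$ and $T'|X$. The largest size of an agreement set is denoted by $\mast(T,T')$.
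\end{definition}

\defproblem{\textsc{Maximum Agreement Subtree} (\textsc{MAST})}{Two rooted binary trees $T_1$ and $T_2$, each with $n$ leaves labelled $1,\ldots,n$.}{An agreement set of $T_1$ and $T_2$ of size $\mast(T_1,T_2)$.}

\subparagraph{Previous results and our contribution.}
Table~\ref{tab:results} lists the known bounds. Steel and Warnow~\cite{SW93} gave a quadratic dynamic program. A series of papers~\cite{FT97,FPT95,Kao98} showed how to evaluate it sparsely, ending with the $\cO(n\log n)$-time algorithm of Cole and Hariharan~\cite{CH96}, published in full by Cole et al.~\cite{CFHPT00}. Kao~\cite{Kao98} observed that $\Omega(n\log n)$ time is necessary if labels can only be compared. This does not apply to integer labels. Indeed, for two caterpillars MAST is essentially the longest increasing subsequence problem, which can be solved in $\cO(n\log\log n)$ time~\cite{HS77}. To our knowledge, it has remained open whether $o(n\log n)$ time is possible for arbitrary binary trees. We show that it is.

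\begin{theorem}\label{thm:main}
The MAST problem can be solved deterministically in $\cO(n\sqrt{\log n})$ time on a word RAM with $\Theta(\log n)$-bit words. The value $\mast(T_1,T_2)$ can be computed within this time using $\cO(n)$ words of space.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
{\bf Time} & {\bf Paper}\\ \hline
$\cO(n^2)$ & \cite{SW93}\\ \hline
$n\cdot 2^{\cO(\sqrt{\log n})}$ & \cite{FT97}\\ \hline
$\cO(n\log^3 n)$ & \cite{FPT95}\\ \hline
$\cO(n\log^2 n)$ & \cite{Kao98}\\ \hline
$\cO(n\log n)$ & \cite{CH96,CFHPT00}\\ \hline
$\cO(n\sqrt{\log n})$ & \emph{this work}\\ \hline
\end{tabular}
\caption{Algorithms for the MAST problem on two rooted binary trees with $n$ leaves.}
\label{tab:results}
\end{table}

\subparagraph{Applications of MAST.}
Suppose that the label sets of the two trees differ. An \emph{agreement supertree} is a tree $Q$ on a subset of their union such that, for each $i$, the labels shared by $Q$ and $T_i$ induce the same tree in both. One with the most leaves can be obtained in linear time from a maximum agreement subtree of the two trees restricted to their common labels~\cite{JNSS05,BN07}. Theorem~\ref{thm:main} thus improves the $\cO(n\log n)$ bound of these papers.

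\begin{corollary}
A maximum agreement supertree of two rooted binary trees with labels from $\{1,\ldots,n\}$ can be computed in $\cO(n\sqrt{\log n})$ time.
\end{corollary}

\noindent
See~\cite{BPT08} for another problem that reduces to MAST in linear time.

\subparagraph{Tree Decompositions.}
The algorithm of Cole et al.~\cite{CFHPT00} partitions the trees into heavy paths, and a label may be processed once for each of the $\Theta(\log n)$ paths above it. Data structures for heaviest induced ancestors, another problem on two leaf-labelled trees, used to lose a logarithmic factor for the same reason. Charalampopoulos, Dudek, Gawrychowski, and Pokorski~\cite{CDGP23} overcame this with a variant of the ART decomposition of Alstrup et al.~\cite{AHR98}. They assign the nodes to $\cO(\log_b n)$ layers according to subtree size, so that each connected piece of a layer, called a \emph{heavy tree}, has only $\cO(b)$ branches. They then use fractional cascading~\cite{CG86} to cross each heavy tree in constant time.

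We apply this layering to a balanced hierarchy of pieces of $T_1$, and show how to cross a heavy tree in constant time per label. The hierarchy is a variant of the modified centroid decomposition of Brodal and Mampentzidis~\cite{BM17}, who computed the triplet distance by scanning a contracted copy of $T_2$ for each piece of $T_1$.

\subparagraph{Our techniques.}
We first show that MAST can also be computed by scanning contracted copies of $T_2$. This gives a short $\cO(n\log n)$-time algorithm. If all numbers used within a heavy tree had $\cO(\log b)$ bits, we could scan $\Theta(\log n/\log b)$ nodes at once, and for $b=2^{\Theta(\sqrt{\log n})}$ a heavy tree would take linear time. This choice of parameters is due to Chan and P\u{a}tra\c{s}cu~\cite{CP10}, who used it to count inversions.

To shorten the numbers, we sample every $b^2$-th leaf of the copy of $T_2$ that enters the heavy tree and retain the samples in all further copies. Like the bridges in fractional cascading, the samples cut all copies into matching small blocks. Only one node per block stores its numbers in full.

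Storing differences, as Masek and Paterson~\cite{MP80} did for edit distance, is not sufficient for the remaining nodes. Adjacent values can be far apart, and the dynamic program adds two large numbers whenever the heavy side of each tree is matched with a light side of the other. (Such matches are the crossings of~\cite{CFHPT00}.) We prove that every value exceeds the maximum of three references by $\cO(b^2)$. The first depends only on the node of the block, the second only on the position in $T_1$, and the third is a sum of one quantity of each kind. We store one offset per reference and never compare different references during a scan. As all references are monotone, an offset that has to absorb a large change of its reference can simply be reset to zero.

\section{Preliminaries}

Logarithms are binary. We write $u\preceq v$ if $u$ is a weak descendant of $v$. For a tree $K$, we denote by $K_v$ the subtree rooted at $v$ and by $|K|$ the number of nodes. A function $g$ from the nodes of $K$ to non-negative integers is \emph{monotone} if $u\preceq v$ implies $g(u)\le g(v)$. Note that every subset of an agreement set is an agreement set.

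\subparagraph*{Profiles.}
Fix a binary tree $K$, called the \emph{host}, some of whose leaves may be unlabelled. The \emph{profile} of a tree $t$ is the monotone function $h_t(v)=\mast(t,K_v)$. For monotone $g$ and $h$, we define a monotone function
\[
(g\otimes h)(v)=\max\bigl(\{g(v),h(v)\}\cup\{g(a)+h(a') : a,a'\preceq v\text{ are incomparable}\}\bigr).
\]
If $v$ has children $v_1,v_2$, then $F=g\otimes h$ satisfies
\begin{equation}\label{eq:local}
F(v)=\max\{g(v),\,h(v),\,F(v_1),\,F(v_2),\,g(v_1)+h(v_2),\,g(v_2)+h(v_1)\}.
\end{equation}
Here and below, terms that involve children are omitted when $v$ is a leaf. The recurrence of Steel and Warnow takes the following form.

\begin{lemma}[\cite{SW93}]\label{lem:sw}
If $t'$ and $t''$ are the subtrees rooted at the children of the root of $t$, then $h_t=h_{t'}\otimes h_{t''}$.
\end{lemma}
\begin{proof}
Let $X$ consist of non-empty sets $X'$ and $X''$ of labels of $t'$ and $t''$, respectively. Then $t|X$ is obtained by joining $t'|X'$ and $t''|X''$ under a new root. Hence $X$ is an agreement set of $t$ and $K_v$ if and only if there are incomparable $a,a'\preceq v$ such that $X'$ is an agreement set of $t'$ and $K_a$, and $X''$ is one of $t''$ and $K_{a'}$. Agreement sets contained in $t'$ or in $t''$ account for the other two terms.
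\end{proof}

\subparagraph*{Scans.}
Let $L\ge 1$ be an integer parameter and let $b=2^L$. A \emph{scan} is a run of a deterministic machine with $\cO(1)$ stacks, whose state and stack symbols have $\cO(L)$ bits. In one move, the machine reads its state and the top symbols, changes the state, and pops at most one symbol from and pushes $\cO(1)$ symbols onto each stack. The \emph{length} of a scan is its number of moves. Parameters of $\cO(L)$ bits can be supplied in the initial state. We use a constant number of machines, and their transitions are computable in time polynomial in $L$.

We store a tree as the list of its nodes in postorder, with one $\cO(L)$-bit record per node that says, in particular, whether the node is a leaf. A scan of linear length can evaluate a bottom-up recurrence on such a list, by keeping the records of the roots of completed subtrees on a second stack. Reading the list backwards, it can evaluate a top-down recurrence. It can also copy or reverse a list.

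\section{An $\cO(n\sqrt{\log n})$-time Algorithm}

In this section we compute the value $\mast(T_1,T_2)$. Appendix~\ref{app:report} explains how to recover an agreement set.

Let $t$ be the subtree of $T_1$ rooted at some node. Its \emph{heavy path} starts at the root and always proceeds to a child with the most leaves, with ties broken in a fixed way. Let $x_1,\ldots,x_k$ be the nodes of this path from the bottom up. We define $\rows(t)=(t_1,\ldots,t_k)$, where $t_1$ is the leaf $x_1$ and, for $i>1$, the \emph{row} $t_i$ is the subtree rooted at the sibling of $x_{i-1}$. As $0\otimes h=h$, Lemma~\ref{lem:sw} shows that the profile of the subtree rooted at $x_i$ is
\begin{equation}\label{eq:fold}
(\cdots((0\otimes h_{t_1})\otimes h_{t_2})\cdots)\otimes h_{t_i}.
\end{equation}

A \emph{cluster} $C$ is a non-empty contiguous subsequence of some $\rows(t)$. Its size $|C|$ is the number of labels in its rows. If $|C|\ge 2$, then the \emph{median} of $C$ is the first row that, together with the preceding rows of $C$, holds more than $|C|/2$ labels. The \emph{children} of $C$ are, in this order: the sequence of rows before the median, the cluster $\rows(t')$ for the median $t'$, and the sequence of rows after the median. The second is the \emph{middle} child. The other two are \emph{outer} children and are omitted if empty. Starting from $\rows(T_1)$, we obtain a tree of clusters, which we call the \emph{hierarchy}. We renumber the labels in the order of a traversal of $T_1$ that visits heavy children first, so that the labels of each cluster form an interval.

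Following~\cite{CDGP23}, we place a cluster $C$ on layer $j$ if $n/b^{j+1}<|C|\le n/b^j$. A \emph{heavy tree} is a maximal connected set of clusters that have size at least $2$ and lie on the same layer. Its \emph{exits} are those children of its clusters that do not belong to it. The exits partition the labels of the root of the heavy tree, and each exit either has size $1$ or is the root of another heavy tree.

\begin{lemma}\label{lem:layers}
The hierarchy can be built in $\cO(n)$ time and has at most $1+\log n/L$ layers. A heavy tree whose root has size $N$ consists of at most $4\min(b,N)$ clusters, and their total size is at most $2LN$.
\end{lemma}
\begin{proof}
The sequences $\rows(t)$ that occur in the hierarchy have total length $\cO(n)$. Using prefix sums of the row sizes and a doubling search from both ends, we find a median that is the $j$-th of $k$ rows in $\cO(1+\log\min(j,k-j+1))$ time. This standard recurrence sums to linear time for each sequence. The bound on the number of layers is immediate.

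An outer child has at most half the size of its parent. If $t$ has at least two leaves, then each of its rows has at most half of them. Hence every grandchild of a cluster $C$ has size at most $|C|/2$. It follows that a label belongs to at most two clusters with size in $(N/2^{j+1},N/2^j]$. The clusters of the heavy tree in this size class thus have total size at most $2N$, and there are at most $2^{j+2}$ of them. All sizes in the heavy tree exceed $N/b$ and are at least $2$, so only classes with $2^j\le\min(b,N)/2$ occur. Summing over these at most $L$ classes gives both bounds.
\end{proof}

The subproblem that we solve for each cluster is as follows.

\defproblem{\textsc{ClusterEvaluation}}{A cluster $C=(t_1,\ldots,t_k)$, a host $K$ that contains all labels of $C$, and a monotone function $g$ on $K$.}{The functions $F_k$ and $\beta_k$, where $h_i=h_{t_i}$, $F_0=g$, $F_i=F_{i-1}\otimes h_i$, $\beta_0=0$, and $\beta_i=\max(\beta_{i-1},h_i)$.}

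\noindent
By~\eqref{eq:fold}, the first output for the instance $(\rows(t),K,0)$ is $h_t$. Our goal is thus to solve the instance $(\rows(T_1),T_2,0)$.

\subsection{Contracting the Host}\label{sec:contract}

Consider an instance $(C,K,g)$ and a set $M$ of \emph{marked} leaves of $K$ that includes all leaves with labels from $C$. A node is \emph{live} if it has a marked weak descendant, and \emph{dead} otherwise. It is \emph{essential} if it is marked or has two live children. Every other live node has one live and one dead child, and these nodes form maximal paths, called \emph{chains}. For a chain $v_1,\ldots,v_r$, listed from the bottom up, we denote by $y=v_0$ the live child of $v_1$, which is essential. We denote by $w_j$ the dead child of $v_j$ and call it a \emph{side node}.

\begin{lemma}\label{lem:chain}
Every dead node $w$ satisfies $h_i(w)=0$ and $F_i(w)=g(w)$ for all $i$. Every node $v_j$ of a chain satisfies $h_i(v_j)=h_i(y)$ and
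\begin{equation}\label{eq:chain}
F_i(v_j)=\max\Bigl\{g(v_j),\;F_i(y),\;\max_{1\le l\le j}\bigl(\beta_i(y)+g(w_l)\bigr)\Bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
The claims on $h_i$ hold because no label of $C$ lies below a dead node. In particular, $h_i$ vanishes on the subtree of a dead node $w$, which gives $F_i(w)=g(w)$. Equation~\eqref{eq:chain} holds for $i=0$ by monotonicity, and for $j=0$ because $F_i(y)\ge g(y)$. For $i,j\ge1$, recurrence~\eqref{eq:local} simplifies to
\[
F_i(v_j)=\max\{F_{i-1}(v_j),\,F_i(v_{j-1}),\,h_i(y)+g(w_j)\},
\]
and~\eqref{eq:chain} follows by induction on $i+j$.
\end{proof}

A \emph{contraction} $K'$ of $K$ is obtained by choosing one side node $w^*$ of each chain as its \emph{representative}. We keep the essential nodes, the top node $v_r$ of each chain, and the representatives. Essential nodes retain their children, the children of $v_r$ become $y$ and $w^*$, and $w^*$ becomes a leaf. There are $2|M|-1$ essential nodes and at most as many chains, so $|K'|<6|M|$. The contraction is \emph{safe} if every side node $w$ of every chain satisfies
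\begin{equation}\label{eq:safe}
g(w)\le g(w^*)\qquad\text{or}\qquad \beta_i(y)+g(w)<F_i(v_r)\ \text{ for all }1\le i\le k.
\end{equation}
Choosing side nodes that maximize $g$ is always safe. The second alternative will allow us to choose representatives without knowing $g$ exactly.

\begin{lemma}\label{lem:safe}
Let $K'$ be a safe contraction. The profile on $K'$ of any tree with labels from $C$ is the restriction of its profile on $K$. The functions $F_i$ of the instance $(C,K',g|_{K'})$ are the restrictions of those of $(C,K,g)$.
\end{lemma}
\begin{proof}
For each node $v$ of $K'$, the subtrees $K_v$ and $K'_v$ contain the same labels of $C$ and induce the same tree on them. This proves the first claim. For the second, we use induction on $i$ and, for fixed $i\ge 1$, go through $K'$ from the bottom up. At a representative $w^*$, both functions equal $g(w^*)$. An essential node has the same children in both trees, so~\eqref{eq:local} applies. At the top of a chain, we apply~\eqref{eq:chain} in both trees. The two formulas differ only in the terms $\beta_i(y)+g(w)$ with $w\ne w^*$. By~\eqref{eq:safe}, each of these is either at most the term of $w^*$ or strictly below the maximum, so dropping them does not change the maximum.
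\end{proof}

We also need to transfer results from $K'$ back to $K$. Given $g$ on $K$ and $F',\beta'$ on $K'$, the operation $\mathtt{lift}(K,g,F',\beta')$ returns a pair $(F,\beta)$ of functions on $K$, computed from the bottom up. We set $\beta(v)=\beta'(v)$ if $v$ is essential, $\beta(v)=0$ if $v$ is dead, and otherwise copy $\beta(v)$ from the live child of $v$. For a node $v$ with children $u,u'$, we set
\begin{equation}\label{eq:lift}
F(v)=\max\{F'(v),\,g(v),\,\beta(v),\,F(u),\,F(u'),\,g(u)+\beta(u'),\,g(u')+\beta(u)\},
\end{equation}
where the term $F'(v)$ is present only if $v$ is essential.

\begin{lemma}\label{lem:lift}
(i) If $K'$ is a safe contraction for $(C,K,g)$ and $(F',\beta')$ is the output for $(C,K',g|_{K'})$, then $\mathtt{lift}(K,g,F',\beta')$ is the output for $(C,K,g)$.
(ii) If all labels of $t$ are marked, then $\mathtt{lift}(K,g,0,h_t|_{K'})=(g\otimes h_t,h_t)$ for every monotone $g$.
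\end{lemma}
\begin{proof}
In both cases $\beta$ is correct by Lemmas~\ref{lem:chain} and~\ref{lem:safe}. In case (ii), formula~\eqref{eq:lift} is then just~\eqref{eq:local}. In case (i), assume that $F=F_k$ at the children of $v$. No term of~\eqref{eq:lift} exceeds $F_k(v)$, since $h_i(v)\le F_i(v)$ and $g(u)+h_i(u')\le F_i(v)\le F_k(v)$ for all $i$. The value $F_k(v)$ is attained by $F'(v)$ if $v$ is essential, and by $g(v)$ if $v$ is dead. On a chain, \eqref{eq:chain} gives $F_k(v_j)=\max\{g(v_j),F_k(v_{j-1}),g(w_j)+\beta(v_{j-1})\}$, and all three terms appear in~\eqref{eq:lift}.
\end{proof}

\begin{algorithm}[t]
\DontPrintSemicolon
\SetKwProg{Fn}{function}{}{}
\Fn{$\mathtt{evaluate}(C,K,g)$}{
  \lIf{$C$ is a single leaf $t$}{\Return{$(g\otimes h_t,h_t)$}}
  $(f,\bar\beta)\gets(g,0)$\;
  \ForEach{child $D$ of $C$, in order}{
    $g'\gets f$ if $D$ is an outer child, and $g'\gets 0$ otherwise\;
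    $K'\gets$ a safe contraction for $(D,K,g')$\;
    $(F',\beta')\gets\mathtt{evaluate}(D,K',g'|_{K'})$\;
    \lIf{$D$ is the middle child}{$(F',\beta')\gets(0,F')$}
    $(f,\beta)\gets\mathtt{lift}(K,f,F',\beta')$\;
    $\bar\beta\gets\max(\bar\beta,\beta)$\;
  }
  \Return{$(f,\bar\beta)$}
}
\caption{Solving \textsc{ClusterEvaluation}.}
\label{alg:eval}
\end{algorithm}

By Lemma~\ref{lem:lift} and~\eqref{eq:fold}, Algorithm~\ref{alg:eval} solves \textsc{ClusterEvaluation}. When it is started on $(\rows(T_1),T_2,0)$, Lemma~\ref{lem:safe} shows that every value it stores is zero or a value of a profile on $T_2$, and hence at most $n$. If we mark only the labels of $D$, then a call takes $\cO(|C|)$ time apart from the recursion, and the total time is $\cO(n\log n)$.

\subsection{Crossing a Heavy Tree}\label{sec:heavy}

We now show that almost all of the work done by Algorithm~\ref{alg:eval} within a heavy tree can be done by scans.

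\begin{theorem}\label{thm:heavy}
Let $C_0$ be the root of a heavy tree $H$ and let $N=|C_0|$. An instance $(C_0,K,g)$ can be solved with $\cO(|K|)$ word operations, $\cO(N)$ scans of total length $\cO(NL)$, and one call to \textsc{ClusterEvaluation} for each exit of $H$. The hosts in these calls have total size $\cO(N)$.
\end{theorem}

To prove this, we cut the host into blocks, bound the values that occur in a block, define their short representation, and then implement Algorithm~\ref{alg:eval} on that representation.

\subparagraph{Preprocessing.}
We mark the labels of $C_0$ and compute a safe contraction $K_0$ of $K$ by maximizing $g$. At the very end, we lift the output from $K_0$ to $K$. Both operations take $\cO(|K|)$ time, and $|K_0|<6N$.

We order the leaves of $K_0$ from left to right and \emph{sample} every $b^2$-th of them, starting with the first. There are $\sigma\le 1+3N/b^2$ samples. A node is a \emph{spine node} if it has a sampled weak descendant, and an \emph{off-spine node} otherwise. An \emph{anchor} is a sample or a node whose children are both spine nodes. The \emph{block} of an anchor $q$ consists of $q$, its ancestors up to and excluding the next anchor (if any), and the off-spine subtrees that hang from these ancestors. The $2\sigma-1$ blocks partition $K_0$. We view a block as a binary tree in which $q$ is a leaf. The off-spine leaves of a block form at most two runs of consecutive unsampled leaves, so there are fewer than
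\[
\Delta:=2b^2
\]
of them, and the block has fewer than $2\Delta$ nodes.

A \emph{step} is an iteration of the loop of Algorithm~\ref{alg:eval} for a cluster $C$ of $H$ and its child $D$. By Lemma~\ref{lem:layers}, there are at most $12\min(b,N)$ steps. In every step, we mark the labels of $D$ \emph{and all samples}. Thus anchors are always essential. The live child of a spine node on a chain is its spine child, so all side nodes are off-spine. Further, a chain and its node $y$ lie in one block, and are either all on the spine or all off it. Consequently, every host in $H$ splits into contracted copies of the blocks of $K_0$, and a contraction acts on each block separately, with $q$ playing the role of a marked leaf.

\subparagraph{Properties of the values in a block.}
The \emph{source} of a cluster of $H$, or of an exit, is its nearest weak ancestor that is either $C_0$ or a middle child. Each such cluster is a contiguous subsequence of its source. Fix a source $P=(t_1,\ldots,t_k)$. Let $G=g|_{K_0}$ if $P=C_0$, and let $G=0$ otherwise. From now on, $h_i$ is the profile of $t_i$ on $K_0$, and
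\[
f_0=G,\qquad f_i=f_{i-1}\otimes h_i
\]
are also defined on $K_0$. Applying Lemma~\ref{lem:safe} along the recursion, and~\eqref{eq:fold} whenever we enter a middle child, gives the following.

\begin{property}\label{prop:restrict}
Suppose that all contractions so far have been safe. When the algorithm forms an instance for a cluster $(t_{i+1},\ldots,t_{i'})$ with source $P$, the functions $F_0,\ldots,F_{i'-i}$ of this instance are restrictions of $f_i,\ldots,f_{i'}$, and the profiles of its rows are restrictions of $h_{i+1},\ldots,h_{i'}$.
\end{property}

Fix a block with anchor $q$. For a node $v$ of the block, let $A(v)$ be the maximum of $G(w)$ over the off-spine nodes $w\preceq v$ of this block of $K_0$, or $0$ if there are none. The function $A$ is monotone within the block, and $A(v)=G(v)$ if $v$ is off-spine. Let $c_i=\max(0,h_1(q),\ldots,h_i(q))$. For a spine node $v$, we define the \emph{frame}
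\[
\rho(i,v)=(\rho_1,\rho_2,\rho_3)=\bigl(G(v),\;f_i(q),\;A(v)+c_i\bigr),
\]
and denote its largest component by $R_i(v)$. Each component is non-decreasing in $i$, and as $v$ moves up the spine of the block.

\begin{lemma}\label{lem:close}
For every off-spine node $w$ and every spine node $v$ of the block,
\begin{align*}
0&\le h_i(w)\le\Delta, & G(w)&\le f_i(w)\le G(w)+\Delta,\\
h_i(q)&\le h_i(v)\le h_i(q)+\Delta, & R_i(v)&\le f_i(v)\le R_i(v)+\Delta.
\end{align*}
\end{lemma}
\begin{proof}
Let $\lambda_i$ be the number of labels of $t_i$ on off-spine leaves of the block, and let $m_i=\lambda_1+\cdots+\lambda_i\le\Delta$. Clearly $h_i(w)\le\lambda_i$. Deleting these $\lambda_i$ labels from an agreement set shows that $h_i(v)\le h_i(q)+\lambda_i$. As $f_{i-1}(w)\le f_i(w)\le f_{i-1}(w)+h_i(w)$, we have $G(w)\le f_i(w)\le G(w)+m_i$.

Next, $f_i(v)$ is at least $G(v)\ge A(v)$ and at least $f_i(q)\ge c_i$. An off-spine node $w\preceq v$ of the block is incomparable with $q$, so $f_i(v)\ge f_j(v)\ge f_{j-1}(w)+h_j(q)\ge G(w)+h_j(q)$ for $1\le j\le i$. Hence $f_i(v)\ge R_i(v)$.

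It remains to prove that $f_i(v)\le R_i(v)+m_i$. This holds for $i=0$. For $i\ge1$, we bound the terms in the definition of $(f_{i-1}\otimes h_i)(v)$. The term $f_{i-1}(v)$ is covered by induction, and $h_i(v)\le f_i(q)+\lambda_i$. For a term $f_{i-1}(a)+h_i(a')$ with incomparable $a,a'\preceq v$, there are three cases.
\begin{description}
\item[Case 1:] $a'$ is an off-spine node of the block. The term is at most $f_{i-1}(v)+\lambda_i\le R_{i-1}(v)+m_i$.
\item[Case 2:] $a$ is an off-spine node of the block. The term is at most $(A(v)+m_{i-1})+h_i(v)\le A(v)+c_i+m_i$.
\item[Case 3:] Both nodes are comparable with $q$. Being incomparable with each other, they are both descendants of $q$, so the term is at most $f_i(q)$.\qedhere
\end{description}
\end{proof}

\subparagraph{Short representation.}
Let $\Gamma=13b\Delta$. For each block of a host, we store a \emph{header} of $\cO(1)$ words and the postorder list of its nodes. The function $f_i$ is represented as follows.
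\begin{itemize}
\item The header holds $f_i(q)$ and $c_i$.
\item An off-spine node $w$ holds the offset $d(w)=f_i(w)-G(w)$.
\item A spine node $v$ holds a \emph{code}, that is, a triple $(d_1,d_2,d_3)\in\{0,\ldots,\Gamma\}^3$ such that $f_i(v)=\max_j(\rho_j(i,v)+d_j)$.
\end{itemize}
A maximum $\beta$ of row profiles is represented by $\beta(q)$ in the header, $\beta(w)$ at each off-spine node $w$, and $\beta(v)-\beta(q)$ at each spine node $v$. By Lemma~\ref{lem:close}, all numbers other than headers and codes lie in $[0,\Delta]$. Codes are not unique. Given the value $f_i(v)$, we can obtain one with entries at most $\Delta$ by assigning $f_i(v)-R_i(v)$ to a largest component of the frame and $0$ to the other two.

The record of a node $v$ has some further fields. The first is the index of $v$ in its block of $K_0$, together with bits that say whether $v$ is a spine node and whether it is the anchor. Through this index we can look up $G(v)$, $A(v)$, and the label of $v$, so a single value can be encoded or decoded with $\cO(1)$ word operations. The second is the rank, in label order, of the exit that contains the label of $v$, or $0$ if there is none. A cluster of $H$ or an exit corresponds to an interval of ranks, so a scan can recognize marked leaves. The last ones are $\min(\Gamma,G(v))$ and two \emph{sketches} $\widetilde G(v)$ and $\widetilde A(v)$. For $\varphi\in\{G,A\}$, the sketch $\widetilde\varphi(v)$ is the sum of $\min(\Gamma,\varphi(u')-\varphi(u))$ over the edges of $K_0$, from a child $u$ to its parent $u'$, on the path from $v$ to the root of the block. All summands are non-negative, which yields the following.

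\begin{property}\label{prop:sketch}
If $u\preceq v$ lie in one block and $\varphi\in\{G,A\}$, then $\min(\Gamma,\varphi(v)-\varphi(u))=\min(\Gamma,\widetilde\varphi(u)-\widetilde\varphi(v))$.
\end{property}

Every field is bounded by a polynomial in $b$, so a record has $\cO(L)$ bits. The representation of $K_0$ and of $f_0$, in which all offsets and codes are zero, is built in $\cO(N)$ time. We will repeatedly use the following observation: if $d\le\Gamma$ and $x,x'\ge0$, then
\begin{equation}\label{eq:trunc}
\max(0,\,d-x-x')=\max\bigl(0,\,d-\min(\Gamma,x)-\min(\Gamma,x')\bigr).
\end{equation}

\subparagraph{Performing a step.}
Call an operation \emph{cheap} if, for each block, it uses $\cO(1)$ word operations and $\cO(1)$ scans whose lengths are linear in the size of that block in the host of $C$. Consider a step in which $f$ advances from $f_i$ to $f_{i'}$, where the indices refer to the source of $C$.

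\begin{lemma}\label{lem:cheapcontract}
Computing a safe contraction $K'$ and the representation of $g'|_{K'}$ is cheap.
\end{lemma}
\begin{proof}
A bottom-up scan flags the live and the essential nodes. A top-down scan flags the top of each chain, that is, each chain node that has an essential parent or is the root of the block. In a second bottom-up scan, every chain node passes to its parent the record of a side node $w$ that maximizes $d(w)-\widetilde A(w)$ among those seen so far on its chain. At an essential node, this scan outputs the record of the node. At the top of a chain, it outputs the record of the chosen side node $w^*$, flagged as a leaf, and then the record of the top node. The output is the block of $K'$ in postorder, and the essential nodes appear in the same order as in the input.

If $D$ is the middle child, then $g'=0$, so any representatives are safe. In this case $D$ is a new source with $G=A=0$, and we set the output's headers, offsets, codes, sketches, and fields $\min(\Gamma,G(v))$ to zero.

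If $D$ is an outer child, then $g'=f_i$. We copy the headers, and it remains to verify~\eqref{eq:safe}. Let $v$ be the top of a chain. For a side node $w$, define
\[
\kappa(w)=d(w)-\bigl(\widetilde A(w)-\widetilde A(v)\bigr),\qquad
\kappa^{\circ}(w)=d(w)-\bigl(A(v)-A(w)\bigr)=f_i(w)-A(v).
\]
The node $w^*$ maximizes $\kappa$. By Property~\ref{prop:sketch}, either $\kappa(w)=\kappa^\circ(w)$, or both are at most $\Delta-\Gamma<-\Delta$.

If $\kappa^\circ(w)\ge-\Delta$, then $\kappa(w^*)\ge\kappa(w)=\kappa^\circ(w)\ge-\Delta$. Hence $\kappa^\circ(w^*)=\kappa(w^*)\ge\kappa^\circ(w)$, that is, $f_i(w^*)\ge f_i(w)$.

Otherwise $f_i(w)<A(v)-\Delta$. Take any $i<l\le j\le i'$ and apply Lemma~\ref{lem:close}. If the chain is off the spine, then
\[
h_l(y)+f_i(w)<\Delta+A(v)-\Delta=G(v)\le f_j(v).
\]
If it is on the spine, then
\[
h_l(y)+f_i(w)<(c_j+\Delta)+A(v)-\Delta\le R_j(v)\le f_j(v).
\]
By Property~\ref{prop:restrict}, this is the second alternative of~\eqref{eq:safe}.
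\end{proof}

If $D$ belongs to $H$, then the recursive call receives and returns short representations. If $D$ is an exit, we decode $K'$ and $g'|_{K'}$, call \textsc{ClusterEvaluation}, and encode the output with code entries at most $\Delta$. The headers needed for this are available, as the new value of $c$ is the maximum of the old one and $\beta'(q)$. These conversions take $\cO(|K'|)$ word operations.

\begin{lemma}\label{lem:cheaplift}
Suppose that all code entries created so far are at most $E$, where $\Delta\le E\le\Gamma-\Delta$. Then the part of a step that follows the recursive call is cheap, and the code entries that it creates are at most $E+\Delta$.
\end{lemma}
\begin{proof}
If $D$ is the middle child, we first convert its output $h=F'$ into the format used for $\beta'$. The frames of the source $D$ have the form $(0,h(q),c)$ with $c\le h(q)$. An off-spine node $w$ already holds $h(w)$. A spine node $v$ with code $(d_1,d_2,d_3)$ satisfies
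\[
h(v)-h(q)=\max\{d_1-h(q),\;d_2,\;d_3-(h(q)-c)\}.
\]
Since $d_2\ge0$, by~\eqref{eq:trunc} a scan can evaluate this given $\min(\Gamma,h(q))$ and $\min(\Gamma,h(q)-c)$.

We next implement $\mathtt{lift}$, processing the blocks from the bottom up. The anchor $q$ is essential, so $\beta(q)=\beta'(q)$, and $c_{i'}=\max(c_i,\beta(q))$. The children of $q$, if any, are the last records of two blocks that have already been processed. We decode their values and obtain $f_{i'}(q)$ from~\eqref{eq:lift}. This gives the new headers. The new code of $q$ is $(0,0,0)$, which is valid by Lemma~\ref{lem:close}.

The rest of the block is handled by a bottom-up scan, which reads the next essential record of $K'$ whenever it reaches an essential node. The number that represents $\beta(v)$ is either zero or copied, from $K'$ or from the live child. It remains to evaluate~\eqref{eq:lift}, where now $g=f_i$ and $F=f_{i'}$.

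Let $v\ne q$ be a spine node with spine child $s$ and off-spine child $w$. We split each term of~\eqref{eq:lift} that is given by a code into three terms, one per component. Every resulting term has the form
\[
\rho_j(i',v)+d-x-x',
\]
with $j$, $d$, $x$, and $x'$ as listed below. The first group covers $f_i(v)$ and $f_i(s)+\beta(w)$, with $(u,e)=(v,0)$ and $(u,e)=(s,\beta(w))$, respectively. The second group covers $f_{i'}(s)$, with $u=s$, and $F'(v)$, with $u=v$. The latter is needed only if $v$ is essential and $D$ is an outer child. In each group, $(d_1,d_2,d_3)$ is the code of the function value in question.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
\text{term} & j & d & x & x'\\ \hline
 & 1 & d_1+e & G(v)-G(u) & 0\\
f_i(u)+e & 2 & d_2+e & 0 & f_{i'}(q)-f_i(q)\\
 & 3 & d_3+e & A(v)-A(u) & c_{i'}-c_i\\ \hline
 & 1 & d_1 & G(v)-G(u) & 0\\
f_{i'}(u) & 2 & d_2 & 0 & 0\\
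 & 3 & d_3 & A(v)-A(u) & 0\\ \hline
f_{i'}(w) & 1 & f_{i'}(w)-G(w) & G(v)-G(w) & 0\\
\beta(v) & 2 & \beta(v)-\beta(q) & 0 & f_{i'}(q)-\beta(q)\\
f_i(w)+\beta(s) & 3 & (f_i(w)-G(w))+(\beta(s)-\beta(q)) & A(v)-A(w) & c_{i'}-\beta(q)
\end{array}
\]
The last line uses $A(w)=G(w)$. We define the $j$-th entry of the new code of $v$ as the maximum of $0$ and of $d-x-x'$ over all terms with this $j$. The code then represents the maximum of $R_{i'}(v)$ and of all terms of~\eqref{eq:lift}. By Lemmas~\ref{lem:lift} and~\ref{lem:close}, this maximum is $f_{i'}(v)$.

All values $x$ and $x'$ are non-negative. By induction along the spine, every $d$, and hence every new entry, is at most $E+\Delta\le\Gamma$. Indeed, $e\le\Delta$ is added only to old entries, and the last three lines have $d\le2\Delta$. So by~\eqref{eq:trunc} the scan needs only $d$, $\min(\Gamma,x)$, and $\min(\Gamma,x')$. It obtains $d$ from the records and $\min(\Gamma,x)$ from Property~\ref{prop:sketch}. The four non-trivial values of $x'$ depend only on the headers, so we truncate them beforehand and pass them as parameters.

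Now let $v$ be off-spine. Every term of~\eqref{eq:lift} equals $G(v)+d-x$, where $d\le2\Delta$ is a stored number or a sum of two. Here $x=G(v)$ for the term $\beta(v)$, and otherwise $x=G(v)-G(u)$, where $u$ is $v$ or a child of $v$. The offset $f_{i'}(v)-G(v)$ is non-negative, so it is the maximum of $0$ and of the values $d-x$. Again $\min(\Gamma,x)$ is available, and~\eqref{eq:trunc} applies.

Finally, we update $\bar\beta$. In the header and at off-spine nodes we take maxima directly. At a spine node, we decrease each of the two offsets by the difference between the new header and its own header, and take the larger result. One of the two differences is zero, so by~\eqref{eq:trunc} they can be truncated to $\Gamma$.
\end{proof}

There are at most $12b$ steps and $\Gamma\ge(12b+1)\Delta$. Starting from $E=\Delta$, the assumption of Lemma~\ref{lem:cheaplift} therefore holds in every step. When the call for $C_0$ returns, we decode its output in $\cO(N)$ time.

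It remains to add up the costs. The host of a cluster $C$ of $H$, or of an exit $C$, has fewer than $6(|C|+\sigma)$ nodes. The number of steps multiplied by $\sigma$ is at most $12\min(b,N)(1+3N/b^2)=\cO(N)$. This bounds, up to a constant, the number of scans and of word operations in all cheap operations. By Lemma~\ref{lem:layers}, the total length of the scans is $\cO(N+\sum_{C\in H}|C|)=\cO(NL)$. As the exits partition the labels of $C_0$, their hosts have total size $\cO(N)$, which also bounds the cost of the conversions. Since $N\le|K|$, Theorem~\ref{thm:heavy} follows.

\subsection{Word Packing}\label{sec:pack}

We now set $L=\lceil\sqrt{\log n}\,\rceil$ and store every list and stack as a packed array, with $\Theta(\log n/L)=\Theta(L)$ symbols per word. A single record can still be read or written in constant time. We may assume that $n$ exceeds a suitable constant. The next lemma is the usual table-based simulation of a multitape machine on a RAM, cf.~\cite{HPV75}.

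\begin{lemma}\label{lem:pack}
After $o(n)$-time preprocessing, a scan of length $m$ can be executed in $\cO(1+m/L)$ time.
\end{lemma}
\begin{proof}
Choose $\tau=\Theta(L)$ so that the state and the top $\tau$ symbols of all stacks, padded with blanks if necessary, occupy at most $\frac12\log n$ bits. These bits determine the next $\tau$ moves. For each of their at most $\sqrt n$ values, we tabulate the state after these moves, or at termination if it comes earlier, and the $\cO(\tau)$ symbols that replace the top of each stack. An entry occupies $\cO(1)$ words and is computed in polylogarithmic time. One lookup and $\cO(1)$ shifts and masks then perform $\tau$ moves.
\end{proof}

We solve $(\rows(T_1),T_2,0)$ by applying Theorem~\ref{thm:heavy} recursively. Exits of size $1$ are handled directly with~\eqref{eq:local}, in time linear in the size of the host. We charge the size of the host of each exit to the heavy tree that made the call. By Lemma~\ref{lem:pack}, a heavy tree whose root has size $N$ then costs $\cO(N+NL/L)=\cO(N)$ time. The roots of the heavy trees on one layer have disjoint label sets, so by Lemma~\ref{lem:layers} the total time is
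\[
\cO\bigl(n(1+\log n/L)\bigr)=\cO(n\sqrt{\log n}).
\]
A heavy tree on layer $j$ uses $\cO(N)=\cO(n/b^j)$ words, which are released when it returns, and at most one heavy tree per layer is active at a time. The space is thus $\cO(n)$. Together with Appendix~\ref{app:report}, this proves Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{AHR98} S.~Alstrup, T.~Husfeldt, and T.~Rauhe. Marked ancestor problems. In \emph{FOCS}, 1998.

\bibitem{BN07} V.~Berry and F.~Nicolas. Maximum agreement and compatible supertrees. \emph{J.~Discrete Algorithms}, 5(3):564--591, 2007.

\bibitem{BPT08} V.~Berry, Z.~S.~Peng, and H.-F.~Ting. From constrained to unconstrained maximum agreement subtree in linear time. \emph{Algorithmica}, 50(3):369--385, 2008.

\bibitem{BM17} G.~S.~Brodal and K.~Mampentzidis. Cache oblivious algorithms for computing the triplet distance between trees. In \emph{ESA}, 2017. arXiv:1706.10284.

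\bibitem{CP10} T.~M.~Chan and M.~P\u{a}tra\c{s}cu. Counting inversions, offline orthogonal range counting, and related problems. In \emph{SODA}, pages 161--173, 2010.

\bibitem{CDGP23} P.~Charalampopoulos, B.~Dudek, P.~Gawrychowski, and K.~Pokorski. Optimal heaviest induced ancestors. arXiv preprint, February 2023. Conference version in \emph{CPM}, 2023.

\bibitem{CG86} B.~Chazelle and L.~J.~Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica}, 1:133--162, 1986.

\bibitem{CFHPT00} R.~Cole, M.~Farach-Colton, R.~Hariharan, T.~Przytycka, and M.~Thorup. An $O(n\log n)$ algorithm for the maximum agreement subtree problem for binary trees. \emph{SIAM J.~Comput.}, 30(5):1385--1404, 2000.

\bibitem{CH96} R.~Cole and R.~Hariharan. An $O(n\log n)$ algorithm for the maximum agreement subtree problem for binary trees. In \emph{SODA}, 1996.

\bibitem{FPT95} M.~Farach, T.~Przytycka, and M.~Thorup. Computing the agreement of trees with bounded degrees. In \emph{ESA}, 1995.

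\bibitem{FT97} M.~Farach and M.~Thorup. Sparse dynamic programming for evolutionary-tree comparison. \emph{SIAM J.~Comput.}, 26(1):210--230, 1997.

\bibitem{FG85} C.~R.~Finden and A.~D.~Gordon. Obtaining common pruned trees. \emph{J.~Classification}, 2:255--276, 1985.

\bibitem{HPV75} J.~E.~Hopcroft, W.~J.~Paul, and L.~G.~Valiant. On time versus space and related problems. In \emph{FOCS}, 1975.

\bibitem{HS77} J.~W.~Hunt and T.~G.~Szymanski. A fast algorithm for computing longest common subsequences. \emph{Commun.~ACM}, 20(5):350--353, 1977.

\bibitem{JNSS05} J.~Jansson, J.~H.-K.~Ng, K.~Sadakane, and W.-K.~Sung. Rooted maximum agreement supertrees. \emph{Algorithmica}, 43(4):293--307, 2005.

\bibitem{Kao98} M.-Y.~Kao. Tree contractions and evolutionary trees. \emph{SIAM J.~Comput.}, 27(6):1592--1616, 1998. arXiv:cs/0101030.

\bibitem{MP80} W.~J.~Masek and M.~S.~Paterson. A faster algorithm computing string edit distances. \emph{J.~Comput.~Syst.~Sci.}, 20(1):18--31, 1980.

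\bibitem{SW93} M.~Steel and T.~Warnow. Kaikoura tree theorems: Computing the maximum agreement subtree. \emph{Inf.~Process.~Lett.}, 48(2):77--82, 1993.

\end{thebibliography}

\appendix

\section{Reporting an Agreement Set}\label{app:report}

We extend the algorithm so that it outputs a maximum agreement set. The running time remains $\cO(n\sqrt{\log n})$, and the space is bounded by the running time.

\subparagraph{Witnesses.}
The nodes of every host are nodes of $T_2$, and contractions preserve both ancestry and incomparability. Suppose that the algorithm has processed a prefix of $\rows(t)$, and let $t'$ be the subtree of $t$ formed by these rows. A \emph{witness} for the current value $f(v)$, or for a component $\rho_j+d_j$ of its code, is an agreement set of $t'$ and $(T_2)_v$ of exactly that size. A witness for a maximum of row profiles at $v$ is an agreement set of that size between one of those rows and $(T_2)_v$.

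A witness for $f$ remains an agreement set when more rows are processed or $v$ is replaced by an ancestor. By the proof of Lemma~\ref{lem:sw}, the union of a witness for $f$ at one node and a witness for a later row at an incomparable node is a disjoint union and an agreement set. Thus every term of~\eqref{eq:local} and~\eqref{eq:lift}, also after it is split into components, has a witness that is empty, a single label, an earlier witness, or the union of two earlier witnesses.

The same holds for the references. The values $G(v)$ and $A(v)$ are zero or input values of the heavy tree, and header values are computed explicitly along with their witnesses. The witness for $A(v)+c_i$ is the union of those for $A(v)$ and $c_i$. Every offset computed by a scan is either zero, in which case we take the witness of its reference, or is the exact offset of one term, in which case we take the witness of that term. Note that a term whose $x$ or $x'$ was truncated in~\eqref{eq:trunc} never yields a positive offset.

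\subparagraph{Naming witnesses.}
A number stored in full carries an $\cO(1)$-word \emph{name} of its witness. This is an empty symbol, a label, or the address of a stored pair that describes a union. We create a pair only if both of its parts are non-empty.

For each block of each heavy tree, we keep an array of imported names and a packed log of pairs. A \emph{tag} is an empty symbol, an index into the array, or an index into the log, and each log entry consists of two tags. Every offset and every code entry carries a tag, and the record of $v$ also carries tags for $G(v)$ and $A(v)$. We import a non-empty name whenever a value is encoded. Before each scan, we also import the names of the header values and pass their tags as parameters. A scan creates a union by pushing a pair onto the log, which is one more stack, and it keeps the length of the log in its state.

A block has fewer than $2\Delta$ nodes and takes part in at most $12b$ steps, so its array and its log have $\cO(b\Delta)$ entries. Tags therefore have $\cO(L)$ bits, and Lemma~\ref{lem:pack} still applies. When a value is decoded, the tag of a component that attains it is turned into a name in constant time: we take either the imported name or the address of the block together with the index in its log. The arrays, logs, and stored pairs are kept until the end, and the running time grows by a constant factor.

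Finally, we expand the name attached to $\mast(T_1,T_2)$. Every non-empty name yields, in constant time, either a label or the names of two disjoint non-empty sets. The expansion is thus a binary tree with at most $n$ leaves, and it lists a maximum agreement set in $\cO(n)$ time.

\end{document}
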